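# Quantization commutes with reduction for spin-c loop group spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loizides and Song expressed the index of a Hamiltonian loop group space as an infinite sum of indices of transversally elliptic symbols. We show that, for a suitable moment map, each multiplicity is a finite sum of indices of Dirac operators on compact reduced orbifolds, with at most one reduced space for each face of an alcove. The result holds at every positive level and needs no symplectic form. The group may be any compact connected Lie group, and the loop group may be twisted by an automorphism. This extends the spin-c multiplicity theorem of Paradan and Vergne from compact groups to loop groups.

## 1. Results

### 1.1 What was known

Loizides and Song [LS1] defined the quantization of a Hamiltonian loop group space as an $L^2$-index. The main theorem of [LS2] is the norm-square localization formula
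$$\operatorname{index}(\mathscr D)=\sum_\beta \operatorname{index}(\sigma_{\beta,\theta}\otimes \operatorname{Sym}\nu_\beta),$$
which has infinitely many terms.

For simply connected groups, Loizides [L2] extended this formula to "admissible" K-theory classes and noted that it uses only a spin-c structure. He deduced that multiplicities equal indices on reduced spaces after twisting by a sufficiently high power of a prequantum line bundle.

At a fixed level, the known result is the $[Q,R]=0$ theorem of Alekseev, Meinrenken and Woodward [AMW]; see [LS2, LM] for the approach by localization. It concerns untwisted loop groups, symplectic spaces, and the canonical spinor bundle twisted by a prequantum line bundle.

For compact groups, Paradan and Vergne [PV1] computed the multiplicities of every spin-c Dirac operator in terms of reduced spaces. Circle actions had been treated in [CKT], and Hochs and Song [HS] extended the theorem to noncompact manifolds. To my knowledge, no analogue was known for loop groups. We prove one here.

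### 1.2 Setting

**The group.** Let $G$ be a compact connected Lie group and $\kappa$ an automorphism of $G$. Let $\langle\,,\rangle$ be an inner product on $\mathfrak g$ invariant under $G$ and $\kappa$. The group
$$\mathcal G=\{g\in H^1([0,1],G): g(1)=\kappa(g(0))\}$$
acts on $\mathcal A=L^2([0,1],\mathfrak g)$ by $g\cdot a=\operatorname{Ad}_ga-\dot gg^{-1}$. Holonomy $\mathcal A\to G$ is a principal bundle for $\Omega=\{g:g(0)=1\}$. It intertwines this action with twisted conjugation $x\mapsto g(0)\,x\,\kappa(g(0))^{-1}$.

Fix a central extension $\widehat{\mathcal G}$ by $U(1)$ of level $\langle\,,\rangle$. This means that we are given an equivariant map $a\mapsto\hat a$ from $\mathcal A$ to $(\operatorname{Lie}\widehat{\mathcal G})^*$, with $\hat a=1$ on the central generator and $\hat a-\hat b=\langle a-b,\cdot\rangle_{L^2}$. For $G$ simple and simply connected and $\kappa=1$, the level $\ell>0$ extension has this form, with $\ell$ times the basic inner product.

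**Alcoves.** Let $T$ be a maximal torus of $G^\kappa$ and $\Lambda=\ker(\exp:\mathfrak t\to T)$. View $T$ and $\mathfrak t$ as constant paths. View $\eta\in\Lambda$ as the path $\exp(-t\eta)$, which translates $\mathfrak t$ by $\eta$. We identify $\nu\in\mathfrak t$ with the weight of $e^{2\pi i\langle\nu,\cdot\rangle}$.

The stabilizer $\mathcal G_\beta$ of $\beta\in\mathfrak t$ consists of the paths $\exp(-t\beta)g_0\exp(t\beta)$ with $g_0\in G_\beta$, where $G_\beta$ is the fixed group of $\kappa_\beta=\operatorname{Ad}_{\exp\beta}\circ\kappa$. The $T$-fixed part of $\mathfrak g_\beta$ equals that of $\mathfrak g^\kappa$, so $T$ is a maximal torus of $G_\beta$.

Call $\beta$ *regular* if $\mathfrak g_\beta=\mathfrak t$. The other points form a locally finite union of *walls* $b+\alpha^\perp$, where $\alpha$ is a root of $\mathfrak g_b$. The components of the regular set are the *alcoves*. We write $\mathfrak h'=[\mathfrak h,\mathfrak h]$.

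**Weights.** Write $\mathfrak g=\mathfrak t\oplus\mathfrak q_0\oplus\mathfrak q$ orthogonally, with $\mathfrak t\oplus\mathfrak q_0=\mathfrak g^T$, and orient $\mathfrak q_0$. Let $\mathfrak n\subset\mathfrak q_{\mathbb C}$ be the sum of the weight spaces that are negative on a fixed generic element of $\mathfrak t$. Let $-2\rho$ be the sum of the weights of $\mathfrak n$.

Lift $\mathfrak t$ to $\ker\hat0\subset\operatorname{Lie}\widehat{\mathcal G}$. The weights of the characters of $\widehat T$ that are the identity on $U(1)$ then form a coset of the weight lattice. Let $\Pi$ be this coset shifted by $\rho$.

The *weights of $\xi\in\mathfrak t$* on a representation are the eigenvalues of $\xi/2\pi i$. For a real representation $W$, put
$$n_W(\xi)=\tfrac12\,(\text{sum of the positive weights of }\xi\text{ on }W_{\mathbb C}).$$

**The spaces.** A *spin-c loop group space* is a Hilbert $\mathcal G$-manifold $\mathcal M$ with the following properties.

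- It is a principal $\Omega$-bundle $p:\mathcal M\to M$ over a closed connected $G$-manifold, and $\dim M\equiv\dim G/T \pmod 2$.
- It admits a smooth equivariant map $\Psi:\mathcal M\to\mathcal A$.
- The bundle $p^*TM$ carries a $\widehat{\mathcal G}$-equivariant spin-c structure $\mathcal S$, with $U(1)$ acting by scalar multiplication.

Prequantized proper Hamiltonian $LG$-spaces are examples [LMS].

Let $F$ be a complex $G$-vector bundle on $M$. In §3 we define integers $\operatorname{mult}(\lambda)$ for $\lambda\in\Pi$. In the setting of [LS2], $\operatorname{mult}(\lambda)$ is the multiplicity of $\lambda-\rho$ in $\operatorname{index}(\mathscr D)$.

### 1.3 The main theorem

For $\beta\in\mathfrak t$, $x\in\Psi^{-1}(\beta)$ and $m=p(x)$, put $V_x=T_mM/(\mathfrak g_\beta^\perp\cdot m)$.

**Definition.** The map $\Psi$ is *adapted* to $(\mathcal S,F)$ if both of the following hold.

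1. For every $\xi\in\mathfrak t$, the function $\langle\Psi,\xi\rangle_{L^2}$ is locally constant on the fixed set $\mathcal M^\xi$.
2. For all $\beta\in\mathfrak t$, $x\in\Psi^{-1}(\beta)$ and $\xi\in\mathfrak t_x$, every weight $w$ of $\xi$ on $\det(\mathcal S)_x^{1/2}\otimes F_m$ satisfies
$$|w-\langle\beta,\xi\rangle|\le n_{V_x}(\xi),\quad\text{with strict inequality if } n_{V_x}(\xi)>0.\tag{W}$$

For regular $\lambda$ and any $\beta\in\mathfrak t$, let $\rho_\beta$ be half the sum of the roots of $\mathfrak g_\beta$ that are positive on $\lambda-\beta$. Following [PV1], call $\beta$ an *ancestor* of $\lambda$ if $\beta$ lies in the closure of the alcove of $\lambda$ and $\lambda-\beta=\rho_\beta$. Since $\rho_\beta$ is constant on each open face of that alcove, each face contains at most one ancestor.

Let $\mathfrak k=\mathfrak g_m'$ for generic $m\in M$. It is defined up to conjugacy, which we denote by $\sim$.

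**Theorem 1.** *Let $(\mathcal M,\mathcal S)$ be a spin-c loop group space and $F$ a $G$-vector bundle on $M$.*

*(a) The function $\operatorname{mult}$ does not depend on $\Psi$. It changes sign under reflection in any wall, and so vanishes on the walls.*

*(b) If $\Psi$ is adapted, then for every regular $\lambda\in\Pi$,*
$$\operatorname{mult}(\lambda)=\sum_{\substack{\beta\text{ ancestor of }\lambda\\ \mathfrak g_\beta'\sim\mathfrak k}}Q(M_\beta),\qquad M_\beta=\Psi^{-1}(\beta)/\mathcal G_\beta^0 .$$
*Here $Q(M_\beta)$ is the index of the reduced spin-c Dirac operator twisted by $F$, defined in §5 (by a small shift of $\beta$ in the singular case). Every other term of the norm-square localization formula centred at $\lambda$ contributes zero.*

*(c) If $F$ is a line bundle, an adapted $\Psi$ exists. In general, $\operatorname{mult}$ is unchanged when $(M,F)$ is replaced by $(\mathbb P(F^*),\mathcal O(1))$. Hence (b) computes the multiplicities for every $F$.*

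In particular, let $F$ be a line bundle. If the generic stabilizer has abelian Lie algebra, then $\operatorname{mult}(\lambda)=Q(M_\lambda)$. If $\mathfrak k$ is not conjugate to any $\mathfrak g_\beta'$, the whole index vanishes. Section 7 gives the resulting formula in the fusion ring and shows that the window (W) is sharp.

Part (b) is the main new result. The use of the determinant line and of ancestors is due to Paradan and Vergne, as is the idea of passing to $\mathbb P(F^*)$. Lemma 8 is an affine version of their "magical inequality" [PV2]. A condition related to (W) appears for circle actions in [CKT]. We do not treat the infinite-rank classes of [L2]. For symplectic spaces, our formula uses different reduced spaces from those of [AMW].

## 2. Periodic Dirac operators

We need the localization formula of [LS2] in greater generality, so we prove it afresh.

A *periodic cycle* $(Y,\phi,S,E,\theta)$ consists of the following data.

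- $Y$ is an even-dimensional $T\times\Lambda$-manifold. The map $\phi:Y\to\mathfrak t$ is smooth and $T$-invariant, and $\phi(\eta y)=\phi(y)+\eta$.
- $S$ is the graded spinor bundle of a spin-c structure, equivariant for a $U(1)$-extension of $T\times\Lambda$. Lifts of $\eta$ raise weights by $A\eta$, where $A$ is linear and $\langle A\xi,\xi\rangle>0$ for $\xi\neq0$.
- $E$ is a graded Hermitian $T\times\Lambda$-bundle. The endomorphism $\theta$ of $E$ is odd, self-adjoint and invariant. The set $X$ where it is not invertible has compact quotient $X/\Lambda$.

The cycle is *closed* if $Y/\Lambda$ is compact. Tensoring with a character of $\widehat T$ makes $S$ a $T$-bundle, so ordinary equivariant index theory applies.

All metrics and connections are invariant. Let $D$ be the Dirac operator on $E\hat\otimes S$. Our conventions are
$$c(v)^2=-|v|^2,\qquad \xi_Y(y)=\tfrac{d}{dt}\big|_0\exp(-t\xi)y,\qquad \mathcal L_\xi-\nabla_{\xi_Y}=2\pi i\langle\mu,\xi\rangle .$$
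The endomorphism-valued map $\mu-A\phi$ is $\Lambda$-periodic.

### 2.1 The index

**Lemma 2.** *For a closed cycle, $D$ has compact resolvent on each weight space. Its index there is unchanged by bounded invariant perturbations and by smooth deformations of the cycle.*

*Proof.* A section $u$ of weight $\nu$ satisfies $\nabla_{\xi_Y}u=2\pi i\langle\nu-\mu,\xi\rangle u$. Both $\xi_Y$ and $\mu-A\phi$ are bounded, so
$$|\phi|\,|u|\le C_\nu(|\nabla u|+|u|).\tag{1}$$
Since $\phi$ is proper, Rellich's lemma shows that $H^1_\nu\to L^2_\nu$ is compact. By the Lichnerowicz formula, $H^1_\nu$ is the domain of $D$.

A bounded perturbation is therefore compact as a map $H^1_\nu\to L^2_\nu$. A smooth family of closed cycles can be trivialized by invariant connections, and then gives a norm-continuous family of Fredholm maps $H^1_\nu\to L^2_\nu$. ∎

The next lemma uses the standard device of graph projections.

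**Lemma 3 (excision).** *Let $D_1,D_2$ be odd self-adjoint invariant Dirac-type operators on complete $T$-manifolds $Y_1,Y_2$, with compact resolvent in weight $\nu$. Suppose they agree over a common invariant open set $O$.*

*Let $\chi:O\to[0,1]$ be smooth and invariant, with support closed in both $Y_i$ and $|d\chi|\le b$ for some $b>0$. Suppose $\|D_iu\|\ge K\|u\|$ for all $u\in C_c^\infty$ of weight $\nu$ supported in $\operatorname{supp}(1-\chi)$. If $K>12b$, the two indices agree in weight $\nu$.*

*Proof.* Work in the weight $\nu$ part $H$ of $L^2(O)\oplus L^2(Y_1\setminus O)\oplus L^2(Y_2\setminus O)$, with grading $\varepsilon$. Put $r=2b$ and $R_i=r(D_i+r\varepsilon)^{-1}$, extended by zero. Since $(D_i+r\varepsilon)^2=D_i^2+r^2$, the operator $R_i$ is compact and self-adjoint, with $\|R_i\|\le1$ and $\|D_iR_i\|\le r$.

By completeness, $C_c^\infty$ is a core, so $K\|(1-\chi)u\|\le\|D_iu\|+b\|u\|$ on the domain. Hence $\|(1-\chi)R_i\|\le3b/K<1/4$. Also
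$$\chi R_1-R_2\chi=r^{-1}R_2\,c(d\chi)\,R_1$$
has norm at most $1/2$. It follows that $\|R_1-R_2\|<1$.

Let $e=(1-\varepsilon)/2$. Then $P_i=e+R_i$ is the orthogonal projection onto the sum of the graph of $D_i^+/r$ and the odd part of $L^2(Y_i)^\perp$. So $e:\operatorname{ran}P_i\to H^-$ has the same index as $D_i^+$. Since $\|P_1-P_2\|<1$, the map $P_2:\operatorname{ran}P_1\to\operatorname{ran}P_2$ is an isomorphism. On $\operatorname{ran}P_1$, the difference $eP_2-e=e(R_2-R_1)$ is compact. The indices therefore agree. ∎

A *closure* of a cycle is a closed cycle that has the same set $X$ and agrees with it near $X$.

**Proposition 4.** *Every cycle has a closure, and all closures have the same index, denoted $\operatorname{ind}(Y)$. For the cycles with cylindrical end in [LS2, §3.3], $\operatorname{ind}(Y)=\operatorname{index}(\mathscr D)$.*

*Proof.* Choose an invariant function $h$ that is positive on $X$, has $0$ as a regular value, and has $\{h\ge0\}/\Lambda$ compact. Form the double
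$$N=\{(y,z)\in Y\times\mathbb R: z^2=h(y)\}.$$
This hypersurface inherits a spin-c structure, which on $\{z>0\}$ is that of $Y$. Pull back $\phi$ and $E^+$. Let $X_-$ be the copy of $X$ in $\{z<0\}$. Define the odd bundle by gluing $E^-$ over $N\setminus X_-$ to $E^+$ over $\{z<0\}$ by means of $\theta$. Then $\theta$ extends invertibly over $X_-$, so $N$ is a closure.

On any closure, $(D+t\theta)^2=D^2+t^2\theta^2+O(t)$. To compare two closures, apply Lemma 3 with $t$ large and $\chi$ a periodic cutoff equal to $1$ near $X$.

In [LS2], $\mathscr D=D+f\theta$. The data are of product form on the end, where $\theta^2=1$, $f\to\infty$ and $|df|=o(f^2)$. Near $X$ we have $f=1$. Then
$$(D+tf\theta)^2=D^2+t^2f^2\theta^2+t\,O(f+|df|).$$
So for each $t>0$ the graph norm is equivalent to $\|\nabla u\|+\|fu\|$. Estimate (1) still holds and $|\phi|+f$ is proper, so this domain embeds compactly in $L^2_\nu$. The index is therefore independent of $t>0$. For large $t$, Lemma 3 equates it with the index of a closure. ∎

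### 2.2 Transversally elliptic symbols

Let $N$ be an even-dimensional $T$-manifold with spinor bundle $S$, a graded bundle $E$ and an invariant map $\psi:N\to\mathfrak t$. Put $v_\psi(y)=\psi(y)_N(y)$. Let $Z$ be a compact, relatively open subset of the zero set of $v_\psi$. The symbol $ic(\zeta-v_\psi)$ is transversally elliptic near $Z$. Denote its index by $I(S\otimes E,\psi,Z)$.

We use three published results.

**(F1)** [At] The index of transversally elliptic symbols is additive, homotopy invariant, and satisfies excision. It is multiplicative in fibre bundles. It is preserved by direct image under closed embeddings, that is, by multiplication by the Bott symbol of the normal bundle.

**(F2)** [Pa, §§5–6], [PV1, §4] Suppose $Z\subset N^\xi\cap\psi^{-1}(\xi)$. Give the normal bundle $\mathcal N$ of $N^\xi$ the complex structure on which $\xi$ has positive weights, and write $S|_{N^\xi}=S_\xi\hat\otimes\wedge\overline{\mathcal N}$. Then
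$$I(S\otimes E,\psi,Z)=I(S_\xi\otimes E\otimes\operatorname{Sym}\mathcal N,\psi,Z),$$
where the right side is computed on $N^\xi$.

**(F3)** [Br], [MZ] Let $N$ be complete, and suppose the zero set $Z$ of $v=v_\psi$ is compact. There are smooth invariant functions $f>0$, called *admissible*, such that
$$\frac{f^2|v|^2}{|df||v|+f\,(|\psi|+|\nabla v|+|\langle\mu,\psi\rangle|+|v|+1)+1}\longrightarrow\infty\quad\text{at infinity}.$$
For any such $f$, the $L^2$-index of $D-ic(fv)$ is $I(S\otimes E,\psi,Z)$.

Let $w_y(\xi)$ be the least weight of $\xi$ on $\det(S)_y^{1/2}\otimes E_y$. In (F2), $\xi$ acts on $S_\xi$ by its weight on $\det(S)^{1/2}$ plus $n_{T_yN}(\xi)$. So every weight $\nu$ contributed by the component of $N^\xi$ through $y$ satisfies
$$\langle\nu,\xi\rangle\ge w_y(\xi)+n_{T_yN}(\xi).\tag{2}$$

### 2.3 Localization

Following Karshon [Ka], call $\phi$ an *abstract moment map* if $\langle\phi,\xi\rangle$ is locally constant on $Y^\xi$ for all $\xi$. By the slice theorem, each $y_0$ then has a neighbourhood on which only finitely many stabilizers $\mathfrak t_y$ occur and
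$$\phi(y)-\phi(y_0)\perp\mathfrak t_y.\tag{3}$$

Fix $\gamma\in\mathfrak t$ and put $\psi=\phi-\gamma$. At a zero $y$ of $v_\psi$ near $y_0$, (3) shows that $\psi(y)$ is the projection of $\psi(y_0)$ to $\mathfrak t_y$. So $\phi$ is locally constant on the zero set of $v_\psi$.

Put $Z_\beta=X^{\beta-\gamma}\cap\phi^{-1}(\beta)$. Let $I_\beta$ be the index of $\theta+ic(\zeta-v_\psi)$ near $Z_\beta$.

**Theorem 5.** *If $\phi$ is an abstract moment map, then for every $\gamma\in\mathfrak t$,*
$$\operatorname{ind}(Y)=\sum_\beta I_\beta ,$$
*and each weight occurs in finitely many terms. If $\nu$ occurs in $I_\beta$, then (2) holds for $\xi=\beta-\gamma$ and some $y\in Z_\beta$.*

*Proof.* Pass to the double $N$, where $\phi$ is still an abstract moment map. Put $\widetilde Z_\beta=N^\xi\cap\phi^{-1}(\beta)$. Scaling $\theta$ to zero gives $I_\beta=I(S\otimes E,\psi,\widetilde Z_\beta)$. Apply (F2). A component of $N^\xi$ that misses $Z_\beta$ contributes zero, since $E^+\cong E^-$ near its intersection with $\widetilde Z_\beta$. This proves the last assertion.

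The right side of (2) is $\langle A\beta,\xi\rangle+O(|\xi|)$. So a given $\nu$ occurs only for bounded $\beta$, hence for finitely many $\beta$.

Now fix $\nu$. Put $\psi_0=(1+|\psi|^2)^{-1/2}\psi$ and $v=v_{\psi_0}$. Both $v$ and $\nabla v$ are bounded, so $D_t=D-itc(v)$ has the same index as $D$. In weight $\nu$,
$$D_t^2=D^2+t^2|v|^2+t\Big(4\pi\langle\mu-\nu,\psi_0\rangle-i\sum_jc(e_j)c(\nabla_{e_j}v)\Big).\tag{4}$$
The bracket tends to $+\infty$ as $|\psi|\to\infty$. Choose a large regular value $R$ of $|\psi|$ and $\delta>0$ so that:

- the bracket is at least $1$ on $\{|\psi|\ge R-3\delta\}$;
- $v\ne0$ on $\{R-3\delta\le|\psi|\le R\}$.

Give $U=\{|\psi|<R\}$ a complete metric and a Clifford connection that are unchanged on $O=\{|\psi|<R-\delta\}$. Choose an admissible $f$ equal to $1$ on $O$, and put $D_t'=D^U-itc(fv)$.

Formula (4) holds for $D_t'$ with $f\psi_0$ in place of $\psi_0$. By admissibility, its zero-order part tends to $+\infty$ at infinity in $U$. So $D'_t$ has compact resolvent in weight $\nu$. On $U\cap\{|\psi|\ge R-3\delta\}$ the ratio in (F3) has a positive lower bound, so the zero-order part is at least $t$ there when $t$ is large.

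Apply Lemma 3 for large $t$, with $\chi$ equal to $1$ on $\{|\psi|\le R-3\delta\}$ and compactly supported in $O$. Then $D_t$ and $D_t'$ have the same index in weight $\nu$. By (F3) and (F1), the index of $D_t'$ is $\sum_{|\beta-\gamma|<R}I_\beta$. Let $R\to\infty$. ∎

For $\gamma=0$, Theorem 5 and (F2) give the formula of [LS2].

## 3. The cycle of a loop group space

The map $\Psi$ descends to an equivariant map $\Phi:M\to G$. Near $T$, use the coordinates $\exp(\phi)\exp(s+s_0)$ on $G$, with $\phi\in\mathfrak t$ and small $s\in\mathfrak q$, $s_0\in\mathfrak q_0$.

The twisted conjugacy class of $\exp\beta$ has left-trivialized tangent space $\operatorname{Ad}_{\exp(-\beta)}(1-\kappa_\beta)\mathfrak g=\mathfrak g_\beta^\perp$. By equivariance, we obtain:

> **(T)** The $\mathfrak g_\beta^\perp$-component of $(s+s_0)\circ\Phi$ is a submersion at each point of $\Phi^{-1}(\exp\beta)$.

Since $\mathfrak q_0\subset\mathfrak g_\beta^\perp$ for every $\beta$, the set
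$$Y=\{(m,\phi,s)\in M\times\mathfrak t\times\mathfrak q:\ \Phi(m)=\exp\phi\exp s,\ |s|<\epsilon_0\}$$
is an even-dimensional manifold for small $\epsilon_0$. Moreover, $TY\oplus\mathfrak q_0$ is the pullback of $TM$.

The connection
$$a(\phi,s)=\phi+\operatorname{Ad}_{\exp((1-t)\phi)}s$$
has holonomy $\exp\phi\exp s$. Send $(m,\phi,s)$ to the unique point of $p^{-1}(m)$ where $\Psi=a(\phi,s)$. This map $Y\to\mathcal M$ is $T\times\Lambda$-equivariant and identifies $X=\{s=0\}$ with $\Psi^{-1}(\mathfrak t)$. It pulls $\langle\Psi,\xi\rangle_{L^2}$ back to $\langle\phi,\xi\rangle$. So $\phi$ is an abstract moment map when $\Psi$ is adapted.

The structure $\mathcal S$ induces a spinor bundle $S$ on $Y$ with the same determinant line. By equivariance of $a\mapsto\hat a$, lifts of $\eta$ raise weights by $\eta$. Identify $\mathfrak q$ with $\mathfrak n$, and put
$$E=\wedge\mathfrak n\otimes F,\qquad \theta=\operatorname{ext}(s)+\operatorname{ext}(s)^* .$$
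This is a periodic cycle. We define **$\operatorname{mult}(\lambda)$ to be the multiplicity of $\lambda-\rho$ in $\operatorname{ind}(Y)$**.

The embedding of $Y$ used in [LS2] agrees with ours on $X$, so the two spin-c structures are isomorphic near $X$. By Proposition 4, our definition agrees with theirs.

**Proof of Theorem 1(a).** The action on $\mathcal A$ is affine, so any two choices of $\Psi$ are joined by a linear path $\Psi_\tau$. Fix $\tau_0$ and a small regular value $r^2>0$ of $|s|^2$ on $Y_{\tau_0}$. For $\tau$ near $\tau_0$, the doubles $\{|s|^2+z^2=r^2\}$ form a smooth family of closed cycles. By Lemma 2, the index is locally constant in $\tau$.

Let $\sigma$ be the reflection in a wall $b+\alpha^\perp$. Choose $g_0\in G_b$ representing the Weyl reflection of $\alpha$, and put $g(t)=\exp(-tb)g_0\exp(tb)$. Then $g(t)\exp((1-t)\phi)=\exp((1-t)\sigma\phi)\,g(1)$, and so
$$g\cdot a(\phi,s)=a(\sigma\phi,\operatorname{Ad}_{g(1)}s).\tag{5}$$
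Thus $g$ acts on $Y$, normalizes $T\times\Lambda$, and acts on the normal bundle $\mathfrak q_0$ by $\operatorname{Ad}_{g(1)}$.

The $\mathfrak t$-module $\wedge\mathfrak n\otimes\mathbb C_\rho$ is the spin module of $\mathfrak q$. Lift $g$ to $\widehat{\mathcal G}$, and lift $\operatorname{Ad}_{g(1)}$ to the Pin groups of $\mathfrak q_0$ and $\mathfrak q$. We obtain an automorphism of the $\rho$-shifted cycle that takes weight $\lambda$ to weight $\sigma\lambda$. It reverses the total grading, because $\operatorname{Ad}_{g(1)}$ has determinant $1$ on $\mathfrak g$ and $-1$ on $\mathfrak t$. Hence $\operatorname{mult}(\sigma\lambda)=-\operatorname{mult}(\lambda)$. ∎

The next two lemmas prove Theorem 1(c).

**Lemma 6.** *If $F$ is a line bundle, an adapted $\Psi$ exists.*

*Proof.* Absorb $F$ into $\mathcal S$. It suffices to find $\Psi$ such that, for all $x$, the Lie algebra of $\widehat{\mathcal G}_x$ acts on $\det(\mathcal S)_x^{1/2}$ with weight $\widehat{\Psi(x)}$. Indeed, the left side of (W) is then zero, and condition 1 holds because isotropy weights are locally constant.

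This property is preserved by convex combinations with invariant coefficients. Using an invariant partition of unity on $M$, we need only construct $\Psi$ near one orbit.

Start with any equivariant $\Psi_0$. The stabilizer $H=\mathcal G_x\cong G_m$ is compact. The affine subspace through $\Psi_0(x)$ orthogonal to the $\Omega$-orbit gives an $H$-equivariant local section of the holonomy. So a small slice ball $B$ at $m$ lifts $H$-equivariantly through $x$, and $p^{-1}(G\cdot B)=\mathcal G\times_HB$.

Over $B$, the determinant line is equivariantly $B\times\mathbb C_\chi$ for a character $\chi$ of $\widehat H$. The difference $\chi/2-\widehat{\Psi_0(x)}$ vanishes on the central generator, so it is an $H$-invariant functional on $\mathfrak h$. It therefore equals $\langle z,\cdot\rangle_{L^2}$ for an $H$-fixed $z\in\mathfrak h$. The map $[g,b]\mapsto g\cdot(\Psi_0(x)+z)$ has the required property. ∎

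Let $\pi:\mathbb P(F^*)\to M$ be the bundle of lines in $F^*$. Give $\pi^*\mathcal M$ the spin-c structure determined by $\mathcal S$ and the complex structure of the fibres.

**Lemma 7.** *The pairs $(M,F)$ and $(\mathbb P(F^*),\mathcal O(1))$ have the same function $\operatorname{mult}$.*

*Proof.* Apply Theorem 5 to both spaces, using a map $\Psi$ adapted to $(\mathcal S,\mathbb C)$ and its pullback. Upstairs, split $v_\psi$ orthogonally as $v_{\rm hor}+v_{\rm vert}$, and replace it by $v_{\rm hor}+\tau v_{\rm vert}$ for $0\le\tau\le1$.

A characteristic covector that is conormal to the orbits is orthogonal to $v_\psi$. This forces $|v_{\rm hor}|^2+\tau|v_{\rm vert}|^2=0$. So the symbols remain transversally elliptic near the compact set $\pi^{-1}(Z_\beta)$.

At $\tau=0$ we have the product of the base symbol with the fibrewise Dolbeault symbol of $\mathcal O(1)$. The index bundle of the latter is $F$. By (F1), the terms $I_\beta$ agree. ∎

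## 4. The affine inequality

**Lemma 8.** *Let $\lambda\in\Pi$ be regular and $\beta\in\mathfrak t$. Then no root of $\mathfrak g_\beta$ vanishes on $\lambda-\beta$, and*
$$|\lambda-\beta|^2\ge n_{\mathfrak g_\beta}(\lambda-\beta).$$
*Equality holds if and only if $\beta$ is an ancestor of $\lambda$.*

*Proof.* Let $\alpha$ be a root of $\mathfrak g_\beta$. If $\langle\alpha,\lambda-\beta\rangle=0$, then $\kappa_\lambda=\operatorname{Ad}_{\exp(\lambda-\beta)}\kappa_\beta$ fixes the root space. This contradicts regularity.

Next we show that $\langle\lambda-\beta,\alpha^\vee\rangle\in\mathbb Z$. The root homomorphism $SU(2)\to\mathcal G_\beta$ lifts to $\widehat{\mathcal G}_\beta$. The lifted coroot $\hat\alpha^\vee$ is a commutator, so the $\mathcal G_\beta$-invariant functional $\hat\beta$ vanishes on it. Therefore
$$\langle\lambda-\rho-\beta,\alpha^\vee\rangle=\widehat{\lambda-\rho}\,(\hat\alpha^\vee)\in\mathbb Z .$$
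Also, $2\langle\rho,\alpha^\vee\rangle \bmod 2$ is the class of the loop $\operatorname{Ad}_{\exp t\alpha^\vee}$ in $\pi_1SO(\mathfrak g)$. This loop factors through $SU(2)$, so $\langle\rho,\alpha^\vee\rangle\in\mathbb Z$.

Hence $\omega=\lambda-\beta-\rho_\beta$ is dominant for the positive system defining $\rho_\beta$, and $\langle\omega,\rho_\beta\rangle\ge0$. Since $n_{\mathfrak g_\beta}(\lambda-\beta)=\langle\rho_\beta,\lambda-\beta\rangle$, we obtain
$$|\lambda-\beta|^2-n_{\mathfrak g_\beta}(\lambda-\beta)=|\omega|^2+\langle\omega,\rho_\beta\rangle\ge0,$$
with equality exactly when $\omega=0$. We also obtain
$$|\lambda-\beta|\ge|\rho_\beta|.\tag{6}$$
The right side of (6) does not depend on $\lambda$, since all positive systems are conjugate.

Suppose $\omega=0$, and suppose some wall $b+\alpha^\perp$ strictly separates $\lambda$ from $\beta$. Let $\lambda'$ be the reflection of $\lambda$ in this wall. It is regular by (5). It lies in $\Pi$, because $\lambda'-\lambda\in\mathbb Z\alpha$ by the integrality just proved, applied at $b$. But $|\lambda'-\beta|<|\lambda-\beta|=|\rho_\beta|$, which contradicts (6) for $\lambda'$. So $\beta$ lies in the closure of the alcove of $\lambda$. ∎

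## 5. Reduced spaces

In this section $\Psi$ is adapted, $\lambda\in\Pi$ is regular, and $\beta$ is an ancestor of $\lambda$ with $\mathfrak g'_\beta\sim\mathfrak k$.

Write $\mathfrak q=\mathfrak q_1\oplus\mathfrak q_2$ orthogonally, with $\mathfrak g_\beta=\mathfrak t\oplus\mathfrak q_1$. Correspondingly, write $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$, $\rho=\rho_1+\rho_2$ and $s=s_1+s_2$.

**Lemma 9.** *Near $X\cap\phi^{-1}(\beta)$, the map $s_2:Y\to\mathfrak q_2$ is a submersion with zero set $X$. At points $y\in X$ of this neighbourhood, $\mathfrak g_{\phi(y)}=\mathfrak g_\beta$ and $\mathfrak g_\beta'\subset\mathfrak g_{p(y)}$.*

*Proof.* The submersion property follows from (T).

Let $y=(m,\phi,s)$ be a nearby point with $s_2=0$. Then $\Phi(m)=h\exp\beta$ with $h\in G_\beta$ near $1$. The stabilizer algebra of this element is $\ker(1-\operatorname{Ad}_h\kappa_\beta)$. For $h$ near $1$, the operator $1-\operatorname{Ad}_h\kappa_\beta$ is invertible on $\mathfrak g_\beta^\perp$. So the stabilizer algebra is the centralizer of $h$ in $\mathfrak g_\beta$.

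This centralizer contains $\mathfrak g_m$. By the principal orbit theorem, $\mathfrak g_m$ contains a conjugate of $\mathfrak k$. That conjugate is a semisimple subalgebra of $\mathfrak g_\beta$ of dimension $\dim\mathfrak g_\beta'$, so it equals $\mathfrak g_\beta'$. Thus $\mathfrak g_\beta'\subset\mathfrak g_m$, and $h=\exp z$ with $z$ small and central in $\mathfrak g_\beta$. It follows that $s=0$, $\phi=\beta+z$ and $\mathfrak g_\phi=\mathfrak g_\beta$. ∎

So for a small open ball $B$ about $\beta$, the set $C=X\cap\phi^{-1}(B)$ is a manifold with normal bundle $\mathfrak q_2$. The map $\phi:C\to B$ is proper, and $V_y\cong T_yC$ as $\mathfrak t_y$-modules. The element $\rho_\beta\in\mathfrak t\cap\mathfrak g_\beta'$ acts trivially on $C$. Also $M_\beta=(C\cap\phi^{-1}(\beta))/T$.

**The spinor bundle on $C$.** Write $S|_C=S_C\hat\otimes\wedge\bar{\mathfrak n}_2$. Let $L\subset\wedge\mathfrak n_1$ be the graded line on which $\rho_\beta$ has its largest weight. The $T$-weight of $L$ is $\rho_\beta-\rho_1$. Put
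$$S^\beta=S_C\hat\otimes L\otimes\mathbb C_{\rho-\lambda}.$$
This is a $T$-equivariant spinor bundle on $C$. Its half-determinant weights are those of $S$ shifted by $-\rho_2+(\rho_\beta-\rho_1)+\rho-\lambda=-\beta$.

Put $\psi=\phi-\beta$. For $y\in C$ and $\xi\in\mathfrak t_y$, condition (W) says that every weight $w$ of $\xi$ on $\det(S^\beta)_y^{1/2}\otimes F_y$ satisfies
$$|w-\langle\psi(y),\xi\rangle|\le n_{T_yC}(\xi),\quad\text{strictly if the right side is positive}.\tag{7}$$

**Definition of $Q(M_\beta)$.** Let $C_j$ run through the finitely many components of $C$ that meet $\psi^{-1}(0)$. Let $\mathfrak t_j$ be the subalgebra acting trivially on $C_j$, and put $\mathfrak b_j=\mathfrak t_j^\perp$. Since $\psi$ is an abstract moment map, $\psi(C_j)\subset\mathfrak b_j$. By (7), $\mathfrak t_j$ acts trivially on $S^\beta\otimes F$.

Choose a small regular value $\epsilon$ of $\psi:C_j\to\mathfrak b_j$; if $0$ is regular, we may take $\epsilon=0$. Put $\Sigma_j=C_j\cap\psi^{-1}(\epsilon)$. For $\xi\in\mathfrak t_y$, the covector $d\langle\psi,\xi\rangle_y$ is $\xi$-invariant and vanishes on $T_yC^\xi$, so it is zero. Regularity therefore forces $\mathfrak t_y=\mathfrak t_j$ on $\Sigma_j$. Hence $\Sigma_j/T$ is a compact orbifold.

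Along $\Sigma_j$, split $TC=\mathcal H\oplus\mathfrak b_j\oplus\mathfrak b_j$ into horizontal, orbit and normal directions. The last two summands are identified with $\mathfrak b_j$ by $b\mapsto b_C$ and by $d\psi$. Let them act on $\wedge(\mathfrak b_j)_{\mathbb C}$ by $i(\operatorname{ext}+\operatorname{ext}^*)$ and $\operatorname{ext}-\operatorname{ext}^*$ respectively. Then
$$S^\beta|_{\Sigma_j}=S_{\rm red}\hat\otimes\wedge(\mathfrak b_j)_{\mathbb C}$$
defines a spinor bundle $S_{\rm red}$ on the orbifold. Set
$$Q(M_\beta)=\sum_j\operatorname{index}\big(\Sigma_j/T,\ S_{\rm red}\otimes F\big).$$
As usual, each orbifold index is the invariant part of the index of the horizontal Dirac symbol on $\Sigma_j$.

**Proposition 10.** *Take $\gamma=\lambda$ in Theorem 5. The multiplicity of $\lambda-\rho$ in $I_\beta$ is $Q(M_\beta)$. In particular, $Q(M_\beta)$ does not depend on the small regular values chosen.*

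*Proof. Step 1: restriction to $C$.* On $C$, the maps $\phi-\lambda$ and $\psi$ generate the same vector field, since they differ by $\rho_\beta$. Hence $Z_\beta=C\cap\psi^{-1}(0)$.

By Lemma 9, scaling $s_1$ to zero does not change the characteristic set of the symbol near $Z_\beta$. Identify a neighbourhood of $Z_\beta$ with an open subset of $C\times\mathfrak q_2$, so that $s_2$ is the projection. The characteristic set lies over $C$. We may therefore deform the metric to a product, and the vector field to the pullback of its restriction to $C$.

The result is the product of the symbol $ic(\zeta-v_\psi)$ on $S_C\otimes\wedge\mathfrak n_1\otimes F$ with the Bott symbol on $\wedge\mathfrak n_2\hat\otimes\wedge\bar{\mathfrak n}_2=\wedge(\mathfrak q_2)_{\mathbb C}$. By (F1),
$$I_\beta=I(S_C\otimes\wedge\mathfrak n_1\otimes F,\psi,Z_\beta).$$

Tensor with $\mathbb C_{\rho-\lambda}$ and take invariants. The element $\rho_\beta$ acts trivially on each $C_j$ and on $S^\beta\otimes F$. It acts with negative weights on the summands coming from the complement of $L$ in $\wedge\mathfrak n_1$, so those have no invariants. The required multiplicity is thus the invariant part of $I(S^\beta\otimes F,\psi,Z_\beta)$.

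*Step 2: the shift.* Work on one component $C_j$. By (3), the set $\psi^{-1}(0)$ has a relatively compact invariant neighbourhood $W$ such that
$$\psi(y)\perp\mathfrak t_y\quad\text{on }\overline W.\tag{8}$$
So in $\overline W$ the field $v_\psi$ vanishes only on $\psi^{-1}(0)$. For small $\epsilon$, we have $\Sigma_j\subset W$, and $v_{\psi-\tau\epsilon}$ has no zero on $\partial W$ for $0\le\tau\le1$. By homotopy invariance we may replace $\psi$ by $\psi-\epsilon$ on $W$.

The new zero set is a finite disjoint union of compact sets $W^\xi\cap\psi^{-1}(\epsilon+\xi)$, with $\xi\in\mathfrak b_j$. Let $y$ lie in one of them with $\xi\ne0$. Then $\xi\notin\mathfrak t_j$, so $n_{T_yC}(\xi)>0$ because $C_j$ is connected. By (8), $\langle\psi(y),\xi\rangle=0$. By (7), the right side of (2) is then strictly positive. So these sets contribute no invariants.

*Step 3: the regular level.* The remaining set is $\Sigma_j$. A neighbourhood of it is an open subset of $\Sigma_j\times\mathfrak b_j$, with $\psi-\epsilon$ the projection $b$. On covectors conormal to the orbits, the symbol is the product of the horizontal Dirac symbol with
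$$\operatorname{ext}(b+i\zeta)+\operatorname{ext}(b+i\zeta)^*,\qquad(b,\zeta)\in T^*\mathfrak b_j.$$
This is the Bott symbol. By (F1), the invariant part of the index is the orbifold index on $\Sigma_j/T$. ∎

## 6. Proof of Theorem 1(b)

Apply Theorem 5 with $\gamma=\lambda$. Suppose $\lambda-\rho$ occurs in $I_\beta$. By Proposition 10, it suffices to show that $\beta$ is an ancestor of $\lambda$ and that $\mathfrak g_\beta'\sim\mathfrak k$.

Put $\xi=\beta-\lambda$. Choose $y\in Z_\beta$ satisfying (2) for $\nu=\lambda-\rho$, and put $m=p(y)$. Let $w$ be the least weight of $\xi$ on $\det(S)^{1/2}_y\otimes F_m$.

The least weight of $\xi$ on $\wedge\mathfrak n$ is $-\langle\rho,\xi\rangle-n_{\mathfrak g}(\xi)$. Since $\mathfrak g_m\subset\mathfrak g_\beta$, the map $\mathfrak g_\beta^\perp\to T_mM$ is injective, and so
$$n_{T_yY}(\xi)=n_{T_mM}(\xi)=n_{V_y}(\xi)+n_{\mathfrak g}(\xi)-n_{\mathfrak g_\beta}(\xi).$$
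Substituting into (2) gives
$$0\ \ge\ \big[\,w-\langle\beta,\xi\rangle+n_{V_y}(\xi)\,\big]+\big[\,|\xi|^2-n_{\mathfrak g_\beta}(\xi)\,\big].$$

The first bracket is nonnegative by (W), and the second by Lemma 8. So both vanish. By Lemma 8, $\beta$ is an ancestor and $\xi=-\rho_\beta\in\mathfrak g'_\beta$. By the strictness in (W), $\xi$ acts trivially on
$$V_y\cong(\mathfrak g_\beta/\mathfrak g_m)\oplus N_m ,$$
where $N_m$ is the slice representation at $m$.

Triviality on the first summand gives $[\xi,\mathfrak g_\beta]\subset\mathfrak g_m$. No root of $\mathfrak g_\beta$ vanishes on $\xi$, so $[\xi,\mathfrak g_\beta]$ is the sum of all the real root spaces. These generate $\mathfrak g_\beta'$. Thus $\mathfrak g'_\beta\subset\mathfrak g_m$.

The kernel of the action of $\mathfrak g_m$ on $N_m$ is an ideal containing $\xi$. It therefore contains $[\xi,\mathfrak g_\beta']$, and hence $\mathfrak g_\beta'$. So every point $m_1$ of a slice at $m$ satisfies $\mathfrak g_\beta'\subset\mathfrak g_{m_1}\subset\mathfrak g_\beta$, which gives $\mathfrak g_{m_1}'=\mathfrak g_\beta'$. The slice contains generic points, so $\mathfrak g_\beta'\sim\mathfrak k$. ∎

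## 7. Consequences and examples

In this section $G$ is simple and simply connected of rank $r$, $\kappa=1$, and $F$ is trivial. The level is $\ell=k+h^\vee$ with $k\ge0$.

For a dominant weight $\varpi$ of level $k$, the number $\operatorname{mult}(\varpi+\rho)$ is the multiplicity of $\varpi$ in the quantization of $\mathcal M$, an element of the fusion ring $R_k(G)$ [LS1]. For $k>0$, Loizides [L1] identified this element with the push-forward in twisted K-homology introduced by Meinrenken [Me].

Let $J$ be a proper subset of the nodes of the affine Dynkin diagram. Let $\mathfrak k_J\subset\mathfrak g$ be the semisimple subalgebra with simple roots $J$, and let $\rho_J$ be half the sum of its positive roots.

**Corollary 11.** *Let $\varpi$ have affine Dynkin labels $\varpi_0,\dots,\varpi_r$. For any adapted $\Psi$,*
$$\operatorname{mult}(\varpi+\rho)=\sum_{\substack{J\subset\{j:\ \varpi_j=0\}\\ \mathfrak k_J\sim\mathfrak k}}Q\big(M_{\varpi+\rho-\rho_J}\big).$$
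*In particular, $\varpi$ can occur only if its labels vanish on some proper subdiagram $J$ with $\mathfrak k_J\sim\mathfrak k$.*

*Proof.* The faces of the alcove correspond to the proper subsets $J$. The $j$-th label of $\varpi+\rho-\rho_J$ equals $\varpi_j$ for $j\in J$, and is at least $\varpi_j+1$ otherwise. So this point lies in the face $J$ exactly when $\varpi_j=0$ for all $j\in J$. ∎

**Compact groups.** Let $M$ be a closed connected even-dimensional spin-c $G$-manifold, with equivariant index $\chi$ and spin-c moment map $\mu_M$. Take $\mathcal M=\mathcal G\times_GM$. The map $[g,m]\mapsto g\cdot0$ gives $Y=\Lambda\times M$ and
$$\operatorname{ind}(Y)=\sum_{\eta\in\Lambda}e^\eta\,\chi\prod_{\alpha>0}(1-e^{-\alpha}).\tag{9}$$
The map $[g,m]\mapsto g\cdot\mu_M(m)$ is adapted. For large $\ell$, Theorem 1 is therefore the multiplicity formula of [PV1] for $G$.

**New stabilizers occur.** For compact groups, the index vanishes unless $\mathfrak k$ is the derived algebra of a Levi subalgebra [PV1]. This fails for loop groups. Let $G=G_2$, and let $\beta$ be the vertex of the alcove with $G_\beta=SU(3)$. Take $\mathcal M=\mathcal G\cdot\beta$, so that $M=S^6$. Use the spin-c structure given by the action of $\widehat{\mathcal G}_\beta=U(1)\times SU(3)$ on $\wedge\mathbb C^3$.

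The inclusion $\Psi$ is adapted and $M_\beta$ is a point. So $\operatorname{mult}(\beta+\rho_\beta)=\pm1$ for every $k\ge0$, although $\mathfrak{su}(3)$ is not of Levi type in $\mathfrak g_2$.

**The window is sharp.** Take $G=SU(2)$ and $M=\mathbb{CP}^1$ with its Dolbeault spinors. Put $\mathcal M=\mathcal G\times_GM$ and $\Psi[g,m]=g\cdot0$. Condition 1 holds, and the inequality in (W) holds with equality at the poles.

Here $\mathfrak k=0$ and $\Psi^{-1}(\rho)$ is empty, so the sum in Theorem 1(b) is zero for $\lambda=\rho$. But $\chi=1$, so (9) gives $\operatorname{mult}(\rho)=1$. Thus the strict inequality in (W) cannot be weakened.
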